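# Sakai's Theorem at Zeros of the Density in the Normal Matrix Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the boundary points of the droplet of the normal matrix model at which the Laplacian of a real-analytic potential vanishes. We prove that every boundary point has a unique tangent cone, and we list the possible cones. We then show that the droplet is locally bounded by finitely many arcs issuing from the point, provided that the leading Taylor form of the Laplacian avoids an explicit set of measure zero, or that the potential is a branched pull-back of a strictly subharmonic one. The order of vanishing is arbitrary and the Laplacian may change sign. Unlike in Sakai's theorem, corners occur, and the arcs may have irrational exponents.

*2020 Mathematics Subject Classification:* 35R35; 60B20; 30C15

## 1 Introduction

The eigenvalues of the normal matrix model with potential $W$ have joint density proportional to
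$$\prod_{i<j}|\lambda_i-\lambda_j|^2\,e^{-N\sum_{j=1}^nW(\lambda_j)}.$$
When $n,N\to\infty$ with $N/n\to1/T$, their empirical measure converges to the probability measure $\mu$ minimizing
$$\iint\log|z-w|^{-1}\,d\mu(z)\,d\mu(w)+\frac1T\int W\,d\mu .$$
The support $D$ of $\mu$ is the *droplet*. For a suitable constant $\ell$, the function $u=W-2T\int\log|\cdot-w|\,d\mu(w)-\ell$ is nonnegative and vanishes on $D$. Put $K=\{u=0\}$, $\Omega=\{u>0\}$ and $f=\Delta W$, where $\Delta=4\partial\bar\partial$. Near a point where $W$ is real-analytic, $u$ is of class $C^{1,1}$ and [6]
$$u\ge0,\qquad \Delta u=f\,\mathbf 1_\Omega,\qquad f\ge0\ \text{ a.e. on }K. \tag{1.1}$$
If $f\not\equiv0$, then locally $D$ is the support of the area measure on $K$.

Conversely, every local solution of (1.1) comes from a potential. Take for $4\pi T\mu$ a compactly supported measure equal to $f\mathbf 1_K\,dA$ near the point, and add to $2T\int\log|\cdot-w|\,d\mu(w)$ a nonnegative function that equals $u$ near the point, vanishes on $\operatorname{supp}\mu$ and grows at infinity.

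Boundary points with $f>0$ were classified by Sakai [12]. They are regular points, cusps or double points, apart from pieces of $K$ that carry no mass. This theorem underlies the study of the topology of droplets [7] and of singular scaling limits [2].

The classification at zeros of $f$ is stated as an open problem by Bertola, Elias Rebelo and Grava [3]. They treat the orthogonal polynomials for the example $W=|z|^{2d}-t(z^d+\bar z^d)$, whose droplet at the critical value of $t$ has $d$ petals meeting at the origin. The local statistics of this example were found in [4]. In the theory of free boundaries, blow-up analysis has been carried out for particular degenerate right-hand sides [8, 16], and for a related problem without sign condition [13]. Vardakis and Volberg [14] studied boundary conditions of the type that arises here, and obtained regularity outside a set of measure zero. We know of no earlier result that describes the boundary in a full neighbourhood of a zero of a general analytic $f$.

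### 1.1 Classification of boundary points: statement of the result

Let $u$ solve (1.1) near $0\in\partial\Omega$, with $f\not\equiv0$ real-analytic. Write
$$f=F+O(|z|^{m+1}),\qquad \kappa=m+2,\qquad \varphi(\theta)=F(e^{i\theta}),$$
where $F\ne0$ is a form (a real homogeneous polynomial) of degree $m\ge0$. A *primitive* of $F$ is a form $P$ of degree $\kappa$ with $\Delta P=F$. A line is *critical* for $P$ if $P$ and $\nabla P$ vanish on it.

**Definition 1.1.** A *cone solution* for $F$ is a function $u_0$ of the following kind. There are finitely many disjoint open sectors with vertex $0$. We allow no sector at all, and also the single sector $\mathbb C\setminus\{0\}$. On each sector, $u_0$ equals a primitive that is positive there and has the sides of the sector on critical lines. Elsewhere $u_0=0$ and $F\ge0$.

**Theorem 1.2 (tangent cones).** *As $r\to0$, the functions $r^{-\kappa}u(rz)$ converge in $C^1_{\rm loc}$ to a cone solution $u_0$. If the zeros of $\varphi$ are simple, then $u_0\not\equiv0$ and $F>0$ on $\{u_0=0\}\setminus\{0\}$.*

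Every nonzero cone solution occurs, since it solves (1.1) with $f=F$. We call the sides of the sectors the *rays* of $u_0$. A ray is *inner* if it separates two sectors and *outer* otherwise. The tangent cone does not detect the part of $K$ near an inner ray. A priori, infinitely many components of the droplet could accumulate along such a ray, and excluding this is the main difficulty.

**Definition 1.3.** The form $F$ is *nonresonant* if:

- the zeros of $\varphi$ are simple;
- each primitive has at most two critical lines;
- when a primitive has two, their angle $\alpha$ is Diophantine: $|q\alpha/\pi-p|\ge Cq^{-\tau}$ for some $C,\tau>0$ and all integers $p$ and $q\ge1$.

The potential is *branched* at $0$ if, up to a harmonic term, $W=Q\circ\Phi$ with $\Phi$ holomorphic and nonconstant, $Q$ real-analytic and $\Delta Q(\Phi(0))>0$.

*Almost every form of each degree is nonresonant.* Indeed, the forms of degree $m$ depend on $m+1$ parameters, and those with a multiple zero lie in a hypersurface. Forms $(l_1l_2l_3)^2q$ of degree $\kappa$, with $l_i$ linear, depend on $m$ parameters. Forms $(l_1l_2)^2q$ depend on $m+1$ parameters, and the non-Diophantine angles give a null set of these. The image of a null set under the smooth map to $F$ is null.

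By an *arc along the ray* $\theta_j$ we mean a curve $\arg z=A(\log|z|)$, with $A$ real-analytic and $A\to\theta_j$, $A'\to0$ at $-\infty$. Such a curve is $C^1$ up to the origin.

**Theorem 1.4 (structure of the boundary).** *Let the zeros of $\varphi$ be simple. In a small punctured disc, $K$ coincides with $\{u_0=0\}$ outside narrow sectors around the rays. Within these sectors the following holds.*

1. *Around an outer ray, $\partial K$ is a single arc along the ray, with $K$ on one side and $\Omega$ on the other.*
2. *Suppose that $F$ is nonresonant or that $W$ is branched. Around an inner ray, $K$ is empty, or is a single arc along the ray, or is the closed region between two disjoint arcs along the ray.*

*In the branched case $K$ is semianalytic near $0$.*

Positive constants are nonresonant, so the case $m=0$ is Sakai's theorem for (1.1). We do not use that theorem in the proof.

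**Corollary 1.5.** *Let $W$ be real-analytic near $K$. Suppose that at each zero of $\Delta W$ on $\partial K$ the leading form is nonresonant or $W$ is branched. Then $\partial K$ is a finite union of analytic arcs and points, and the droplet has finitely many components and holes.*

The arcs need not be analytic at the origin.

**Proposition 1.6.** *Let $f=F$ be positive off the origin. Suppose that a cone solution consists of one sector, of opening $\alpha\notin\pi\mathbb Q$. For each integer $k>\kappa\alpha/\pi$ there is a solution with this tangent cone whose two boundary arcs satisfy*
$$|\arg z-\theta_j|=|z|^{k\pi/\alpha-\kappa+o(1)}.$$
*In particular, $K$ is not semianalytic.*

**Examples.**

(a) If $m=1$, one sector would have to contain the closed half-plane $\{F\le0\}$ minus the origin. This is impossible for an odd primitive. So the droplet never reaches a simple zero of $\Delta W$.

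(b) If $F=|z|^{2d-2}$, then $u_0$ is positive off $0$, or consists of between $1$ and $2d$ sectors of opening $\pi/d$ in arbitrary disjoint positions. The potential of [3] is branched and has $d$ equally spaced sectors.

(c) Let $F=|z|^2-\varepsilon\operatorname{Re}z^2$ with $0<\varepsilon<1$. The only primitive with two critical lines is a multiple of $(\operatorname{Re}z^2-|z|^2\cos\alpha)^2$, where $\alpha\in(\pi/3,\pi/2)$ solves
$$3\cos\alpha=\varepsilon(1+2\cos^2\alpha).$$
The sectors with sides therefore have opening $\alpha$, $\pi-\alpha$ or $\pi$. The form $F$ is nonresonant for almost every $\varepsilon$.

Two cases remain open. We obtain only Theorem 1.2 when $\varphi$ has a multiple zero. We also do not prove part 2 of Theorem 1.4 for resonant forms, beyond the branched case and the cases covered by Lemma 3.2 and Proposition 4.1.

The paper is organised as follows. In Section 2 we prove Theorem 1.2, starting from the monotonicity formulae of Weiss [15] and Monneau [9]. In Section 3 we attach a holomorphic discriminant to each inner ray. The construction is a version of the hodograph and reflection arguments in [1, 5]. In Section 4 we show that the discriminant does not oscillate. There we use a pair of antiholomorphic involutions, as Moser and Webster [10] did for real surfaces in $\mathbb C^2$, and we count values of holomorphic functions, an idea that goes back to Sakai. Section 5 contains the proof of Proposition 1.6.

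## 2 Tangent cones

### 2.1 Homogeneous solutions

Only $f$ enters (1.1), so we may assume that $W=W_\kappa+O(|z|^{\kappa+1})$, with $W_\kappa$ a primitive of $F$. The primitives are then
$$P_c=W_\kappa-\tfrac2\kappa\operatorname{Re}(cz^\kappa),\qquad c\in\mathbb C.$$
Define
$$\eta(z)=\frac{\partial W-\partial u}{z^{\kappa-1}},\qquad \gamma(R,\Theta)=\frac{(\partial W)(Re^{i\Theta})}{(Re^{i\Theta})^{\kappa-1}},\qquad \gamma(\theta)=\gamma(0,\theta).$$
The function $\eta$ is continuous off $0$, holomorphic in $\Omega$, and equal to $\gamma(|z|,\arg z)$ on $K$. The function $\gamma$ is real-analytic in $(R,\Theta)$, also at $R=0$, and
$$\gamma'(\theta)=-\tfrac i2\,\varphi(\theta)e^{-i\kappa\theta}. \tag{2.1}$$
The line of direction $\theta$ is critical for $P_c$ exactly when $\gamma(\theta)=c$.

Put $u_r=r^{-\kappa}u(r\,\cdot)$ and $f_r=r^{-m}f(r\,\cdot)$. Harnack's inequality gives $u=O(|z|^\kappa)$, so the family $u_r$ is precompact in $C^1_{\rm loc}$. We call its limits as $r\to0$ *blow-ups*. The functional
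$$\mathcal W(r)=\int_{B_1}\big(|\nabla u_r|^2+2f_ru_r\big)-\kappa\int_{\partial B_1}u_r^2$$
satisfies
$$\mathcal W'(r)=2r\int_{\partial B_1}\dot u_r^{\,2}+2\int_{B_1}u_r\dot f_r,$$
where the dot is the derivative in the parameter $r$. The last term is bounded. Hence $\mathcal W(0+)$ exists, $\mathcal W(r)\ge\mathcal W(0+)-Cr$, and every blow-up is homogeneous: $u_0=|z|^\kappa g(\arg z)$. Since $\Delta u\le f$,
$$g\ge0,\qquad g''+\kappa^2g\le\varphi,\quad\text{with equality where }g>0. \tag{2.2}$$

**Lemma 2.1.** *Every blow-up is a cone solution. If the zeros of $\varphi$ are simple, it has the additional properties stated in Theorem 1.2.*

*Proof.* At a zero of $g$ we have $g'=0$. If $\varphi$ were negative on one side of that point, (2.2) would give $g<0$ there. So $\varphi\ge0$ near each zero of $g$. If the zeros of $\varphi$ are simple, this gives $\varphi>0$ at the zeros of $g$.

On a component $(a,b)$ of $\{g>0\}$, the equation shows that $u_0$ is a primitive and that
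$$\int_a^b\varphi(\theta)\cos\kappa\big(\theta-\tfrac{a+b}2\big)\,d\theta=0.$$
So either $b-a>\pi/\kappa$ or $\varphi$ changes sign in $(a,b)$. There are therefore finitely many components.

We next record the usual nondegeneracy property:

(N) If $u_{r_k}\to u_0$, then $u_{r_k}$ vanishes for large $k$ on any compact subset of the interior of $\{u_0=0\}$ on which $F>0$.

It follows from the maximum principle for $u_{r_k}-\epsilon|z-z_0|^2$ on the set $\{u_{r_k}>0\}$.

Finally, suppose that the zeros of $\varphi$ are simple and $u_0\equiv0$. Then $F>0$ off $0$, so $u$ is subharmonic near $0$ and vanishes on small circles by (N). This contradicts $0\in\partial\Omega$. ∎

A sector on which $u_0=P_c$ has $c=\gamma(\theta_j)$ for each of its sides $\theta_j$. Adjacent sectors therefore have the same $c$.

### 2.2 Proof of Theorem 1.2

It remains to prove that the blow-up is unique.

*Case 1: some blow-up is a primitive $P$ on the whole plane.* Let $w=u_r-P$. On $\{u_r>0\}$ we have $w\Delta w=w(f_r-F)$. Almost everywhere on $\{u_r=0\}$ we have $w\Delta w=PF$, with $P\ge0$ and $f_r\ge0$. Thus $w\Delta w\ge-Cr$ in $B_1$. Integration by parts gives
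$$\frac r2\frac{d}{dr}\int_{\partial B_1}w^2=\mathcal W(r)-\mathcal W(0+)+\int_{B_1}w\Delta w+O(r)\ge-Cr .$$
So $\int_{\partial B_1}w^2$ has a limit as $r\to 0$. The limit is zero along a subsequence, and hence $u_r\to P$.

*Case 2: every blow-up vanishes on some open sector.* By (N) and compactness, $K$ contains a fixed proportion of every small circle centred at $0$. Moreover $\eta(z)$ approaches the curve $\Gamma=\gamma(\mathbb R)$ as $z\to0$, because the function corresponding to $\eta$ for a blow-up takes its values in $\Gamma$.

The curve $\Gamma$ is semialgebraic. Near all but finitely many of its points $c_*$ it is a single analytic arc. Choose a conformal coordinate $\omega=s+iy$ centred at $c_*$ in which this arc is real. For small $\delta$ put
$$S=|y|\,(\delta^2-3s^2+y^2)_+\qquad(|s|,|y|<\delta),$$
and put $S=0$ near the rest of $\Gamma$. Since $y(\delta^2-3s^2+y^2)=\operatorname{Im}(\delta^2\omega-\omega^3)$, the function $S$ is subharmonic and Lipschitz near $\Gamma$, and it vanishes on $\Gamma$.

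On $K$ we have $S\circ\eta=O(|z|)$. So for large $C$ the function $(S\circ\eta-Cr)_+$ is bounded and subharmonic in $B_r$, and it vanishes on $K$. For $M(r)=\sup_{B_r}S\circ\eta$, the Poisson formula gives
$$M(r/2)\le Cr+qM(r),\qquad q<1.$$
Hence $M(r)=O(r^\epsilon)$ for some $\epsilon>0$. By the gradient estimate for the harmonic function $y\circ\eta$,
$$|z\eta'(z)|\le C|z|^\epsilon \tag{2.3}$$
whenever $\eta$ is close to $c_*$ on a disc in $\Omega$ centred at $z$ with radius comparable to $|z|$.

Suppose that a blow-up $u_0$ is not the only one. Choose a direction $\theta_i^*$ in each of its sectors, and a small closed ball $\mathcal N$ about $u_0$ in $C^1(B_2)$. There are intervals $I_k$ of scales, tending to $0$, over which $u_r$ stays in $\mathcal N$ and moves from points tending to $u_0$ to points tending to a blow-up $\tilde u_0\in\partial\mathcal N$.

The oscillation of $\eta(re^{i\theta_i^*})$ over $I_k$ tends to zero. Otherwise these curves would accumulate on a nondegenerate continuum in $\Gamma$, which contains a point $c_*$ as above. They would then travel a fixed distance within a small neighbourhood of $c_*$, whereas (2.3) bounds the distance travelled by $O((\max I_k)^\epsilon)$.

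It follows that $\tilde u_0=u_0$ near each direction $\theta_i^*$, and hence on every sector of $u_0$. Any further sector $(a,b)$ of $\tilde u_0$ lies in $\{u_0=0\}$, where $\varphi\ge0$. It therefore has opening greater than $\pi/\kappa$, and
$$\tilde g(a+\pi/\kappa)=\frac1\kappa\int_0^{\pi/\kappa}\varphi(a+s)\sin\kappa s\,ds$$
is bounded below by a positive constant depending only on $F$. This is impossible if $\mathcal N$ is small. Thus $\tilde u_0=u_0$, a contradiction. ∎

## 3 The boundary near a ray

From now on the zeros of $\varphi$ are simple. Theorem 1.2 and (N) give the first assertion of Theorem 1.4.

A *cluster* is a maximal family of consecutive sectors of $u_0$ joined along inner rays. On a cluster $u_0=P_c$ for a single $c$, and $\eta(z)\to c$ as $z\to0$ in the corresponding part of $\Omega$. We write $\log z=x+i\theta$. All statements below concern sufficiently negative $x$.

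### 3.1 The discriminant of a ray

Let $\theta_j$ be a ray of a cluster. By (2.1), $\gamma'(\theta_j)\ne0$. So the complexified map
$$(R,\Theta)\mapsto(z,\eta)=\big(Re^{i\Theta},\gamma(R,\Theta)\big)$$
is biholomorphic from a neighbourhood of $(0,\theta_j)$ in $\mathbb C^2$ to a neighbourhood of $(0,c)$. Denote its inverse by $(R_j,\Theta_j)$.

Substituting $\eta=\eta(z)$, we obtain continuous functions of $z$ in a sector $|\theta-\theta_j|\le2\beta$. They are holomorphic in $\Omega$ and equal $(|z|,\arg z)$ on $K$. Put
$$\zeta=\log R_j=\log z-i\Theta_j,\qquad \Sigma^\pm=\{\operatorname{Re}\zeta<-X,\ 0<\pm\operatorname{Im}\zeta<\beta\},$$
with $X$ large. Note that $\zeta=\log|z|$ on $K$.

**Lemma 3.1.** *Near an outer ray, $K$ has the form stated in Theorem 1.4.*

*Near an inner ray, $\zeta$ has holomorphic inverses on $\Sigma^\pm$, with values in $\Omega$. Write them as $z=e^{\zeta+i\Theta^\pm(\zeta)}$, and put*
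$$A(\zeta)=\Theta^+(\zeta),\qquad B(\zeta)=\overline{\Theta^-(\bar\zeta)}\qquad(\zeta\in\Sigma^+).$$
*Then $A+B$, $AB$ and $\mathcal D=(A-B)^2$ extend holomorphically across the real axis and are real on it. Near the ray,*
$$\partial\Omega\subset\{e^{x+iA(x)},\ e^{x+iB(x)}:\ \mathcal D(x)\ge0\}. \tag{3.1}$$
*If $\mathcal D\equiv0$, or if $\mathcal D$ has finitely many real zeros, then $K$ has one of the three forms in part 2 of Theorem 1.4.*

*Proof.* Consider an inner ray. As $x\to-\infty$ we have $\zeta=x+i(\theta-\theta_j)+o(1)$ uniformly. So the continuous map $\zeta$ has degree one over each point of $\Sigma^\pm$. Preimages of non-real points lie in $\Omega$, where they count positively. Each point of $\Sigma^\pm$ thus has exactly one preimage, which is simple.

The function $\zeta$ is not constant on any open subset of $\Omega$. Otherwise a bounded component of $\Omega$ would have its boundary in a proper arc of a circle. In particular, points with non-real $\zeta$ are dense in $\Omega$.

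Fix a real point $x$. There are two possibilities.

- The fibre $\zeta^{-1}(x)$ contains a point of $\Omega$. Then $\zeta$ is locally univalent there, since non-real values are taken once. So $\Theta^+$ and $\Theta^-$ continue each other, and $B=\bar A$ at $x$.
- The fibre lies in $K$. Then $\operatorname{Im}A$ and $\operatorname{Im}B$ tend to $0$ at $x$.

In both cases $\operatorname{Im}(A+B)$ and $\operatorname{Im}(AB)$ tend to $0$ at $x$, and Schwarz reflection applies. Being roots of a quadratic with continuous coefficients, $A$ and $B$ extend continuously to the axis. A point of $\partial\Omega$ is a limit of points of $\Omega$ with non-real $\zeta$, and this gives (3.1).

We now go through the three alternatives.

If $\mathcal D<0$ for all very negative $x$, then (3.1) shows that $K$ is empty near the ray.

If $\mathcal D>0$ for all very negative $x$, then $A$ and $B$ are real on the axis and extend by reflection. They tend to $\theta_j$ in a strip, so their derivatives tend to $0$. They define two disjoint arcs, which lie in $\partial\Omega$ because the fibres contain no point of $\Omega$. The connected images of $\Sigma^\pm$ lie on the two outer sides of these arcs. So the region between them is $K$.

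If $\mathcal D\equiv0$, then $A=B$ defines one arc. On it $R_j$ and $\Theta_j$ are real, which means that $\nabla u=0$. Hence $u=u(0)=0$ on the arc, and by (3.1) the arc is all of $K$ near the ray.

At an outer ray, with the sector on the side $\theta>\theta_j$, we have $\zeta=x+i(\theta-\theta_j)_++o(1)$, and $\zeta$ is real on the edge $\theta=\theta_j-2\beta$. The degree is now one over $\Sigma^+$ and zero over $\Sigma^-$. By the open mapping theorem, $\zeta$ takes no real value in $\Omega$. So $A$ is real on the axis, and we conclude as before. ∎

We call an inner ray:

- *empty* if $\mathcal D<0$ for all very negative $x$;
- *oscillating* if $\mathcal D\not\equiv0$ has infinitely many real zeros.

All other rays, including the outer ones, are called *walls*. To prove Theorem 1.4 we must exclude oscillating rays.

### 3.2 Symmetric clusters

**Lemma 3.2.** *Let $\alpha=\pi/d$, and suppose that*
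$$\gamma(Re^{i\alpha},\Theta-\alpha)=\gamma(R,\Theta). \tag{3.2}$$
*Suppose that $\theta_0$ is a ray of a cluster and that all nonempty rays of the cluster belong to $\theta_0+\alpha\mathbb Z$. Then no ray of the cluster oscillates, and the boundary arcs are given by convergent Puiseux series in $|z|$.*

*Proof.* By (3.2), every direction $\theta_0+j\alpha$ in the closed cluster is a ray. Its coordinates are $R_j=Re^{-ij\alpha}$ and $\Theta_j=\Theta+j\alpha$, where $(R,\Theta)$ are those of $\theta_0$.

The degree argument above shows that $R$ can be inverted near $0$ on each of the sectors $j\alpha<\arg R<(j+1)\alpha$ belonging to the cluster. Regard $\Theta$ as a function of $R$ there. On the sector $0<\arg R<\alpha$ define
$$A_j(R)=\Theta(Re^{ij\alpha})\quad(j\text{ even}),\qquad A_j(R)=\overline{\Theta(\bar Re^{i(j+1)\alpha})}\quad(j\text{ odd}).$$

Consider either side of this sector. By Lemma 3.1, the functions belonging to outer rays are real on it, and the others form pairs with real sum and product. The coefficients of the polynomial $\prod_j(Z-A_j)$ are therefore bounded and real on both sides. By reflection they are holomorphic functions of $R^d$ near $0$. So each $A_j$ is a convergent Puiseux series in $R$. Each discriminant then vanishes identically or has no zeros near $R=0$. ∎

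Identity (3.2) always holds for $d=1$. So Lemma 3.2 settles every cluster whose nonempty rays lie on one line.

The lemma also settles the branched case. After a conformal change of variable we may take $W=Q(z^d)$, with $Q$ free of harmonic Taylor terms. The substitution in (3.2) fixes $z$ and multiplies the complexified variable $\bar z$ by $e^{2\pi i/d}$, so (3.2) holds. Here $F$ is a multiple of $|z|^{2d-2}$, and consecutive rays of a cluster differ by $\pi/d$.

## 4 Clusters with two lines

**Proposition 4.1.** *Suppose that the rays of a cluster lie on two lines whose angle $\alpha$ is Diophantine. Then no ray of the cluster oscillates.*

We may assume that both lines contain a ray. Let $\theta_0$ and $\theta_1$ be such rays, with $\alpha=\theta_1-\theta_0$.

### 4.1 An invariant curve

Let $\rho_j$ be the antiholomorphic involution of a neighbourhood of $(0,c)$ in $\mathbb C^2$ that conjugates $R_j$ and $\Theta_j$. By (3.2) with $d=1$, opposite rays give the same involution. By (2.1), its linear part is
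$$z\mapsto e^{2i\theta_j}\bar z,\qquad \eta-c\mapsto-e^{-2i\kappa\theta_j}\,\overline{(\eta-c)}+b_j\bar z$$
for some constant $b_j$. So the holomorphic germ $\sigma=\rho_1\rho_0$ has the distinct eigenvalues $\lambda=e^{2i\alpha}$ and $\lambda^{-\kappa}$. The second belongs to the $\eta$-axis.

We use the following case of Pöschel's theorem [11]. *Let a holomorphic germ of $\mathbb C^2$ have diagonalizable linear part with eigenvalues $\lambda_1,\lambda_2$. If $|\lambda_1^n-\lambda_i|\ge Cn^{-\tau}$ for $n\ge2$ and $i=1,2$, then the germ has an invariant analytic curve tangent to the $\lambda_1$-eigenspace.*

This gives a $\sigma$-invariant curve $\eta=\tilde\eta(z)$ tangent to the $\lambda$-eigenspace. Such a curve is unique, even formally, because $\lambda^n\ne\lambda^{-\kappa}$ for $n\geq1$. Since $\rho_0\sigma\rho_0=\sigma^{-1}$ and $|\lambda|=1$, its image under $\rho_0$ has the same properties. The curve is therefore invariant under $\rho_0$ and $\rho_1$. In the coordinates of any ray it reads $\Theta_j=\tilde\Theta_j(R_j)$, with $\tilde\Theta_j$ real on the real axis.

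Define
$$G=iz^\kappa\big(\eta-\tilde\eta(z)\big),\qquad Y_j=\Theta_j-\tilde\Theta_j(R_j).$$
The functions $\eta-\tilde\eta(z)$ and $Y_j$ define the same smooth curve in $\mathbb C^2$. Together with (2.1), this gives
$$G=\tfrac12\varphi(\theta_j)\,R_j^\kappa\,Y_j\,U_j(z,\eta),\qquad U_j\text{ holomorphic},\quad U_j(0,c)=1. \tag{4.1}$$
Substitute $\eta=\eta(z)$. Then $G$ is continuous, holomorphic in $\Omega$, and $O(|z|^\kappa)$. Since $Y_j$ is real on $K$, the argument of $G$ is $o(1)$ modulo $\pi$ on $\partial\Omega$.

On $\Sigma^+$ put
$$Y^+=A-\tilde\Theta_j(e^\zeta),\qquad Y^-=B-\tilde\Theta_j(e^\zeta).$$
Then $H=Y^++Y^-$ and $J=Y^+Y^-$ are holomorphic across the axis and real on it, and $\mathcal D=(Y^+-Y^-)^2$. At an outer ray we let $Y^+=Y^-$ be the one function that is present.

To each sector of the cluster corresponds a *curvilinear sector* in $\Omega$. It consists of the images of the two adjacent half-strips and the region between them.

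### 4.2 Zeros of $G$

**Lemma 4.2.** *There are $\delta>0$ and $N_0$ such that, in the part of $\Omega$ near $0$ belonging to the cluster, $G$ takes each value in*
$$\mathcal S=\{w:\ |w|<\delta,\ |\operatorname{Im}w|>|\operatorname{Re}w|\}$$
*at most $N_0$ times. On each closed curvilinear sector, $G$ vanishes identically or has no zeros near $0$ other than $0$.*

*Proof.* Discard the components of $\Omega$ on which $G\equiv0$. On the closure of the rest, the zeros of $G$ other than $0$ are isolated, because $Y^\pm$ solve the equation $Y^2-HY+J=0$.

Choose a small circle free of such zeros, and take $\delta$ below the minimum of $|G|$ on it. On $\partial\Omega$ and at the origin, $G\notin\mathcal S$. So inside the circle $G$ is proper over each of the two components of $\mathcal S$, and has finite constant valence over each.

Consider the four half-lines $\arg w=\pm\pi/2\pm\pi/8$. We claim that, near each zero, $G$ takes all small values on at least one of them. This is clear for a zero in $\Omega$.

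At a zero corresponding to a real point $x_0$, we have $Y^\pm\sim C(\zeta-x_0)^p$ with $2p$ a positive integer. If $p\ge1$, the image of a half-disc has opening at least $\pi$ at $0$. If $p=1/2$, then $C^2$ is real and the image is asymptotically a quadrant. By (4.1), passing to $G$ rotates the image only slightly. This proves the claim, and it follows that there are at most $4N_0$ zeros. ∎

Suppose from now on that some ray oscillates. On that ray neither of $Y^\pm$ vanishes identically, for otherwise $\mathcal D$ would have finitely many zeros by Lemma 4.2.

Starting from this ray, collect all consecutive sectors until a wall is met on each side. We call the result the *chain*, and we call the rays crossed *interior* rays. The chain either lies between two walls $\theta_a<\theta_b$, or is the full circle with no wall. By Lemma 4.2, $G$ has no zeros on its closed curvilinear sectors.

On an interior ray, $J$ has no zeros, and $J=|Y^+|^2$ wherever $\mathcal D\le0$. Hence $J>0$. Where $\mathcal D(x)\ge0$, the real numbers $Y^\pm(x)$ thus have the same sign. By (3.1), the part of $K$ near the ray on the circle $|z|=e^x$ lies between the angles $A(x)$ and $B(x)$. So $G\neq0$ there too.

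We can therefore choose a continuous argument $\psi=\arg G$ on the whole region of the chain, including the parts of $K$ along interior rays. It is harmonic in $\Omega$, and
$$\psi\in\pi\mathbb Z+o(1)\quad\text{on }K. \tag{4.2}$$
Along a wall, $\psi$ tends to a multiple of $\pi$.

For the full circle, $\psi$ increases by $2\pi n$ in one turn, and **$n\ge1$**. Indeed, $n$ is the degree of $G$ over the small points of $\mathcal S$, that is, its valence. Moreover $G=-iz\,\partial v$ for the real function
$$v=u-W+2\operatorname{Re}\int_0^z\tilde\eta(w)\,w^{\kappa-1}dw .$$
So $\operatorname{Re}G=-\frac12\partial_\theta v$ vanishes somewhere on each small circle, and the valence is positive.

Put $\chi=\psi-n\theta$ for the full circle, and $\chi=\psi$ otherwise. In the latter case we read $n$ as $0$.

### 4.3 The argument of $G$ is bounded

The *cross-section* at $x$ is the curve across the chain made of:

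- the segments $\operatorname{Re}\zeta=x$, $|\operatorname{Im}\zeta|\le\beta/2$ at the rays;
- the circular arcs in $K$ that join their feet;
- straight segments in the variable $\log z$ across the sectors.

**Lemma 4.3.** *Every sequence $x_k\to-\infty$ has a subsequence along which the translates $\psi(x_k+\cdot)$, minus suitable constants, converge in the following sense. The convergence is locally uniform in the open sectors. For all $x$ outside a discrete set, it is uniform on the cross-sections at $x_k+x$, with a continuous limit.*

*Proof.* Holomorphic functions that omit $0$ and take the value $i$ at most $N_0$ times form a normal family, by Montel's theorem. Apply this to $G$ on a disc in a curvilinear sector, after dividing by its modulus at the centre. We get
$$|\nabla\log G|\le C/\operatorname{dist},$$
where the distance to the boundary of the sector is measured in the variable $\log z$ or $\zeta$. This gives convergence in the open sectors.

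It also shows that $Y^\pm$ and their reciprocals, normalized at $x_k+i\beta/2$, are locally $O(|\operatorname{Im}\zeta|^{-C})$. A family that is holomorphic across the axis and obeys such a bound is locally bounded. Applying this to $J$ and $1/J$, we see that $\log J$ converges across the axis, up to additive constants.

Now divide both $Y^\pm$ by the larger of their moduli at $x_k+i\beta/2$, say that of $Y^+$. Along a subsequence, the normalized $H$ and $J$ converge across the axis. In the open half-strip, $Y^+$ converges to a zero-free root of the limiting quadratic.

Outside a discrete set of real points, this root is nonzero, and it is simple unless the limiting quadratic is identically a square. Near such points, $Y^+$ converges uniformly up to the axis. So do $\log Y^+$ and $\log Y^-=\log J-\log Y^+$, up to constants. We conclude by (4.1) and (4.2). ∎

Call a level $a$ *admissible* if it is a regular value of $\chi$ in $\Omega$ and stays away from the values of $\chi$ on $K$. By (4.2), the latter values approach a discrete set. We shall use the following observation.

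(L) An admissible level set of $\chi$ contains no closed curve.

Indeed, such a curve would lie in $\Omega$, and the single-valued conjugate function $\log|G/z^n|$ would be strictly monotone along it.

**Lemma 4.4.** *The function $\chi$ is bounded.*

*Proof.* By Lemma 4.3, there is a constant $C_0$ such that every unit interval of $x$ contains a cross-section on which the oscillation of $\chi$ is at most $C_0$.

If there are walls, $\chi$ is uniformly bounded on these cross-sections. The same is true for the full circle, because by (L) an admissible level cannot separate the values on one cross-section from those on another. Between consecutive cross-sections, (L) again bounds $\chi$. ∎

### 4.4 A convexity property

For each ray of the chain, let $M_j$ and $m_j$ be the upper and lower limits of $\psi$ along the axis $\zeta=x$, as $x\to-\infty$. Let $M(\theta)$ and $m(\theta)$ be their piecewise linear interpolations. By Lemma 4.4 and the Phragmén–Lindelöf principle in each curvilinear sector,
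$$m(\theta)-o(1)\le\psi\le M(\theta)+o(1). \tag{4.3}$$

At an interior ray put
$$\Lambda=\log(Y^+/Y^-),\qquad e=\tfrac12\operatorname{Im}\Lambda$$
on the closure of $\Sigma^+$. By (4.1), the branch can be chosen so that $e(\zeta)$ is, up to $o(1)$, the mean of the values of $\psi$ at $\zeta$ and $\bar\zeta$. In particular $e$ is bounded. On the axis,
$$\operatorname{Re}\Lambda=0\ \text{ where }\mathcal D<0,\qquad e\in\pi\mathbb Z\ \text{ where }\mathcal D\ge0. \tag{4.4}$$

**Lemma 4.5.** *At every interior ray,*
$$\limsup_{x\to-\infty}e(x+i\beta/2)\ge M_j,\qquad \liminf_{x\to-\infty}e(x+i\beta/2)\le m_j .$$
*Consequently $M$ is convex and $m$ is concave.*

*Proof.* The last assertion follows from the inequalities and (4.3). The two inequalities are symmetric under exchanging $Y^+$ and $Y^-$, so we prove the first. Suppose that it fails. Choose a small $\epsilon>0$ such that, for very negative $x$:

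- $e(x+i\beta/2)<M_j-\epsilon$ and $e(x)<M_j+\epsilon$;
- no multiple of $\pi$ other than possibly $M_j$ lies within $\epsilon$ of $M_j$.

Suppose first that $e\ne M_j$ at all very negative points with $\mathcal D\ge0$. By (4.4), the even extension of $e$ is harmonic across the set $\{\mathcal D<0\}$. So the even extension of $(e-M_j+\epsilon)_+$ is bounded and subharmonic in the half-strip $|\operatorname{Im}\zeta|<\beta/2$. It vanishes on the two sides, and therefore tends to $0$. This contradicts the definition of $M_j$.

So $M_j\in\pi\mathbb Z$ and the ray oscillates. Since $e$ is constant on each component of $\{\mathcal D\ge0\}$, there are infinitely many real zeros of $\mathcal D$ at which $e=M_j$. These are zeros of $\hat\Lambda=\Lambda-2iM_j$.

Consider $\hat\Lambda$ on a half-strip $\{x<-X',\ 0<\operatorname{Im}\zeta<\beta/2\}$, chosen so that $\hat\Lambda\ne0$ on its vertical end. Its boundary behaviour is as follows.

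- On the axis, $\hat\Lambda$ is imaginary or $\operatorname{Im}\hat\Lambda\le0$.
- On the upper side, $\operatorname{Im}\hat\Lambda<0$.
- As $x\to-\infty$, $\limsup\operatorname{Im}\hat\Lambda\le0$, by the Phragmén–Lindelöf principle.

Therefore $\hat\Lambda$ is proper over each of two small quarter-discs at $0$, in the first and second quadrants. It has finite valence over both.

At each of the zeros found above, $\hat\Lambda$ has a Puiseux expansion and $\hat\Lambda^2$ is real on the axis nearby. So the image of a small half-disc is, near $0$, a union of quadrants. Call the zero *good* if the first or second quadrant is among them. Finite valence implies that only finitely many zeros are good.

On the other hand, a zero with $\mathcal D<0$ on both sides is good, because the image contains a half-plane bounded by the imaginary axis. Any other zero, apart from possibly the rightmost one, is an endpoint of an interval between consecutive zeros on which $\mathcal D>0$. On that interval $\hat\Lambda$ is real and nonzero, and it vanishes at both ends. So it is increasing near one of the ends, and $\operatorname{Im}\hat\Lambda>0$ just above the axis there. That end is good.

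There are thus infinitely many good zeros, a contradiction. ∎

### 4.5 Proof of Proposition 4.1 and Theorem 1.4

*The chain lies between two walls.* The convex function $M$ and the concave function $m\le M$ agree at $\theta_a$ and $\theta_b$. So they are one and the same linear function, of slope $\nu$ say.

By (4.3), along the middle of a sector we have $\partial_x\log|G|=\partial_\theta\psi\to\nu$. Since $G=O(|z|^\kappa)$, it follows that $\nu\ge\kappa>0$.

By (4.2), the linear function takes values in $\pi\mathbb Z$ at both walls and at each oscillating ray $\theta_j$. The three numbers
$$\theta_j-\theta_a,\qquad \theta_b-\theta_j,\qquad \theta_b-\theta_a$$
are therefore commensurable. Two of the three rays lie on one line, so one of these numbers is a multiple of $\pi$. Since $\alpha/\pi$ is irrational, all three rays lie on one line.

Thus $\theta_b=\theta_a+2\pi$. The rays of the other line are interior and do not oscillate, so they are empty. Lemma 3.2 with $d=1$ now shows that no ray oscillates, a contradiction.

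*The chain is the full circle.* The function $M(\theta)-n\theta$ is convex and periodic, hence equal to a constant $t$. So $\chi\le t+o(1)$.

Near the line of direction $\theta_i$, the values of $\chi$ on $K$ approach the set $\pi\mathbb Z-n\theta_i$. The two sets, for $i=0$ and $i=1$, are disjoint because $n\ge1$ and $\alpha/\pi$ is irrational. We may therefore assume that $t\notin\pi\mathbb Z-n\theta_1$.

Apply Lemma 4.5 at the ray $\theta_0$. It gives $x_k\to-\infty$ such that $\chi\to t$ at both of the points $\zeta=x_k\pm i\beta/2$. Take a limit $\chi_\infty\le t$ of the translates, as in Lemma 4.3. By the maximum principle, $\chi_\infty\equiv t$ in the two sectors adjacent to $\theta_0$.

For small $\epsilon$, the function $(\chi-t+\epsilon)_+$ vanishes near the parts of $K$ along the line $\theta_1$. It is thus subharmonic across that line, and so is its limit. The maximum principle then gives $\chi_\infty\equiv t$ in all four sectors.

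By Lemma 4.3, $\chi\to t$ uniformly on a sequence of cross-sections tending to the origin. By (L), $\chi\to t$ uniformly between them as well. Hence there are no points of $K$ along the line $\theta_1$, so its rays are walls only if they meet $K$, which they do not, and they cannot oscillate, since at a zero of $\mathcal D$ we would have $\chi\in\pi\mathbb Z-n\theta_1+o(1)$. They are therefore empty. Lemma 3.2 with $d=1$ again gives a contradiction. This proves Proposition 4.1. ∎

*Proof of Theorem 1.4.* Part 1 is contained in Lemma 3.1. If $F$ is nonresonant, the rays of each cluster lie on one line or on two lines with a Diophantine angle. By Lemma 3.2 and Proposition 4.1, no ray oscillates, and part 2 follows from Lemma 3.1. The branched case, including semianalyticity, was settled in Section 3.2. ∎

*Proof of Corollary 1.5.* By Theorem 1.2, $f$ cannot be negative at a point of $\partial K$. At points with $f>0$ the leading form is nonresonant. So Theorem 1.4 applies at every point of the compact set $\partial K$, and finitely many of the resulting discs cover it. ∎

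## 5 Corners with irrational exponents

*Proof of Proposition 1.6.* Let the sector be $\theta_0<\theta<\theta_1$, with primitive $P_c$, and take $W=W_\kappa$. Put $\omega=k\pi-\kappa\alpha>0$.

By (2.1), the branches of $\gamma(\theta)$ near $\theta_0$ and $\theta_1$ cross at $c$ at the angle $\omega$ modulo $\pi$. On the Riemann surface of $s=\log(\eta-c)$, take a curvilinear sector $U$ of opening $\omega$ that runs from a half of the first branch to a half of the second. In the variable $s$, it is a half-strip whose sides converge smoothly to two horizontal lines.

Let $\vartheta$ be a bounded harmonic function on $U$ that takes the value $\theta$ at the point $\gamma(\theta)$ of either side. Let $\xi(s)$ be holomorphic with $\operatorname{Im}\xi=\vartheta$. Boundary Schauder estimates and the Phragmén–Lindelöf principle give
$$\xi'(s)\to\alpha/\omega\qquad\text{uniformly as }\operatorname{Re}s\to-\infty .$$
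So $z=e^{\xi(s)}$ maps the end of $U$ conformally onto a curvilinear sector $\Omega$ at $0$. The inverse map $\eta(z)$ equals $\gamma(\arg z)$ on the sides of $\Omega$.

Define
$$u=W_\kappa-2\operatorname{Re}\int_0^z\eta(w)\,w^{\kappa-1}dw\quad\text{in }\Omega,\qquad u=0\quad\text{elsewhere}.$$
On the sides $\nabla u=0$, and hence $u=0$.

Since $\eta\to c$ and $z\eta'(z)\to0$, the Hessians of $u$ and $P_c$ differ by $o(|z|^m)$ in $\Omega$. The form $P_c$ is positive inside the sector and has positive second angular derivative on its sides. So $u>0$ in $\Omega$ near $0$, and $u$ solves (1.1).

Finally, on the sides of $\Omega$,
$$|\arg z-\theta_j|\asymp|\eta-c|=|z|^{\omega/\alpha+o(1)}.$$
The exponent $\omega/\alpha=k\pi/\alpha-\kappa$ is irrational, whereas a semianalytic arc has a rational exponent. ∎
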